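\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\z}{\zeta}
\newcommand{\reg}{{\rm Reg}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}
\newtheorem{defn}{Definition}

\begin{document}

\title[Linear independence of Stieltjes constants]
{Linear independence of Stieltjes constants and multiple Stieltjes constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound from below the dimension, over the algebraic numbers, of spaces spanned
by Stieltjes constants of a fixed modulus. The bounds are linear in the order.
For instance, at least $n/2$ of the constants $\gamma_k$, $\gamma_k(1/2)$ with $k<n$
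are linearly independent together with $1$, and hence transcendental. We prove
a similar result for multiple Stieltjes constants of every depth, and we show that
infinitely many of the numbers $\gamma_k$, $\zeta^{(k)}(0)$ are transcendental.
These results are unconditional. Under the algebraic independence of the logarithms
of primes, we obtain a single inequality covering all prime moduli.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write $\Qb$ for the field of algebraic numbers in $\C$. The {\it rank} of a finite
family of complex numbers will mean the dimension of the $\Qb$-vector space that it spans.

For integers $k\ge 0$ and $0\le a<q$, the Stieltjes constant of order $k$ of the
progression $a \bmod q$ is
$$
\gamma_k(a,q):=\lim_{N\to\infty}\Bigg(\sum_{\substack{0<n<N\\ n\equiv a \bmod q}}
\frac{\log^k n}{n}-\frac{\log^{k+1}N}{q(k+1)}\Bigg)
$$
(see \cite{JK,KD}). The classical constants are $\gamma_k:=\gamma_k(0,1)$.
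The Hurwitz zeta function gives a related family $\gamma_k(x)$, for $0<x\le 1$, through
$$
\z(s,x)=\frac1{s-1}+\sum_{k\ge0}\frac{(-1)^k\gamma_k(x)}{k!}(s-1)^k,
$$
and $\gamma_k(1)=\gamma_k$. Saha \cite{BS} attached to each integer point
$(a_1,\ldots,a_r)$ the {\it multiple Stieltjes constants}
$\gamma^{(a_1,\ldots,a_r)}_{k_1,\ldots,k_r}$. These are the constant terms in the
asymptotic expansions, as $N\to\infty$, of the sums
\begin{equation}\label{trunc}
\sum_{N>n_1>\cdots>n_r>0}\frac{\log^{k_1}n_1\cdots\log^{k_r}n_r}{n_1^{a_1}\cdots n_r^{a_r}}.
\end{equation}
He used them to expand the multiple zeta functions around every integer point.

Very little is known about the arithmetic nature of these constants. In order $0$,
Murty and Saradha \cite{MS} proved that at most one of the numbers $\gamma_0(a,q)$
with $1\le a<q$ is algebraic. In order $1$, Murty and Pathak \cite{MP} proved the
transcendence of about half of the numbers $\gamma_1(a,p)$, for $p$ prime, assuming
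a conjecture on logarithms of gamma values. In both results the order is fixed, and many
transcendental constants are obtained only by letting the modulus grow. For the values of $\z$
at odd integers, the theorem of Ball and Rivoal \cite{BR} provides infinitely many
linearly independent numbers. We know of no earlier analogue for the Stieltjes
constants of a fixed modulus. The recently announced results on algebraic independence
of periods (see \cite{JAI}) do not cover these constants; even the irrationality
of $\gamma_0$ remains open (see \cite[Problem 6.1]{GD}).

The purpose of this paper is to prove such an analogue, over $\Qb$ and with
the largest possible order of growth. Let $d_n(q)$ be the rank of
$$
1,\ \gamma_0(0,q),\ \ldots,\ \gamma_{n-1}(0,q),
$$
so that $d_n(q)\le n+1$. We prove that
\begin{equation}\label{main}
d_n(q)+d_n(q')\ge n+2\qquad\text{whenever } q\ne q'.
\end{equation}
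It follows that, for each fixed $q\ge2$, a positive proportion of the constants
$\gamma_k(a,q)$ are linearly independent over $\Qb$. The same holds for the
constants $\gamma_k(a/q)$.

\begin{rmk}\rm
Our results do not prove the irrationality of any particular constant. Nor do they show
that the classical sequence $(\gamma_k)$, taken alone, contains an irrational number:
\eqref{main} allows one modulus to have small rank, and we cannot exclude that this
modulus is $1$. Remark \ref{rmk-sharp} shows that the underlying inequality is optimal.
\end{rmk}

\begin{rmk}\rm
Apart from the Hermite--Lindemann theorem, the main tool is P\'olya's theorem on
interpolation at two points \cite{GP}. Its interpretation as a statement about
linear independence of shifted powers is taken from Garc\'ia-Marco and Koiran \cite{GK}.
In Section \ref{sec-fe} we remove a gamma factor by means of the reflection formula;
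Powers \cite{MRP} has studied the transcendence of derivatives of the gamma function
in a similar spirit.
\end{rmk}

In Section \ref{sec-msc}, we introduce the multiple Stieltjes constants of modulus $q$
and identify some of them with Laurent coefficients. Section \ref{sec-ineq} contains an
inequality for arbitrary power series (Theorem \ref{thm-series}). In Section \ref{sec-two},
we deduce \eqref{main} and its version in higher depth (Theorems \ref{thm-two}
and \ref{thm-multiple}). Section \ref{sec-fe} treats the constants of \cite{BS} themselves,
with no congruence condition (Theorem \ref{thm-fe}). Section \ref{sec-many} deals with
several moduli at once (Theorem \ref{thm-many}); it is the only place where algebraic
independence of logarithms is assumed.

\section{Multiple Stieltjes constants of modulus $q$}\label{sec-msc}

We begin with a standard application of partial summation.

\begin{lem}\label{lem-laurent}
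Let $(b_n)_{n\ge1}$ be non-negative real numbers, not all zero, such that
$$
\sum_{n<N}b_n=P(\log N)+O(N^{-1/2})
$$
for a polynomial $P$. Then $P\neq0$; let $m$ be its degree. For every $k\ge0$, there is
a polynomial $P_k$ such that $\sum_{n<N}b_n\log^kn=P_k(\log N)+o(1)$.
The series $D(X)=\sum_{n\ge1}b_nn^{-X}$ extends meromorphically to $\Re(X)>-1/2$, and near $0$,
\begin{equation}\label{laurent}
D(X)=\sum_{j=1}^m\frac{P^{(j)}(0)}{X^j}+\sum_{k\ge0}\frac{(-1)^kP_k(0)}{k!}X^k.
\end{equation}
In particular, $X^mD(X)$ is a power series with non-zero constant term.
\end{lem}

\begin{proof}
For real $t\ge1$, put $B(t)=\sum_{n<t}b_n$ and $R(t)=B(t)-P(\log t)$. Since
$B(t)=B(\lceil t\rceil)$, we have $R(t)=O(t^{-1/2})$. The function $B$ is non-decreasing
and eventually positive, so $P\ne0$. For $\Re(X)>0$,
$$
D(X)=X\int_1^\infty B(t)t^{-X-1}dt
=\sum_{j=0}^m\frac{P^{(j)}(0)}{X^j}+X\int_1^\infty R(t)t^{-X-1}dt.
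$$
The last term is holomorphic for $\Re(X)>-1/2$. For $k\ge1$, its $k$-th Taylor coefficient at $0$
is $(-1)^{k-1}I_k/(k-1)!$, where $I_k=\int_1^\infty R(t)(\log t)^{k-1}\,dt/t$.
On the other hand,
$$
\sum_{n<N}b_n\log^kn=B(N)\log^kN-k\int_1^NB(t)(\log t)^{k-1}\frac{dt}t .
$$
We can therefore take $P_0=P$ and, for $k\ge1$,
$$
P_k(Y)=P(Y)Y^k-k\int_0^YP(u)u^{k-1}du-kI_k.
$$
Then $P_k(0)=-kI_k$, which gives \eqref{laurent}. The constant term of $X^mD(X)$ is
$P^{(m)}(0)\ne0$.
\end{proof}

Now let $r\ge1$, and let ${\bf a}=(a_1,\ldots,a_r)\in\Z^r$ satisfy
\begin{equation}\label{closure}
a_1+\cdots+a_i\ge i\qquad\text{for }1\le i\le r.
\end{equation}
These are the integer points in the closure of the domain of convergence of the multiple
zeta function. We write $|{\bf a}|=a_1+\cdots+a_r$ and
$$
b_n=n^{-a_1}\sum_{n>n_2>\cdots>n_r>0}n_2^{-a_2}\cdots n_r^{-a_r}.
$$
By \cite[Theorem 1 and Remark 6]{BS}, the sum $\sum_{n<N}b_n$ has an asymptotic expansion
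to arbitrary precision in the functions $(\log N)^lN^{-j}$ with $l,j\ge0$.
Hence Lemma \ref{lem-laurent} applies. Moreover, $m\le r$. Indeed, with $n_{r+1}=1$,
condition \eqref{closure} gives
$$
\prod_{i=1}^rn_i^{1-a_i}=\prod_{i=1}^r\Big(\frac{n_{i+1}}{n_i}\Big)^{a_1+\cdots+a_i-i}\le1
$$
for $n_1>\cdots>n_r>0$, so that $\sum_{n<N}b_n\le(1+\log N)^r$.

If all the $n_i$ are required to be multiples of $q$, then $b_n$ is replaced by
$q^{-|{\bf a}|}b_{n/q}$ when $q\mid n$, and by $0$ otherwise. Lemma \ref{lem-laurent} still
applies, with the polynomial $q^{-|{\bf a}|}P(Y-\log q)$, which again has degree $m$.

\begin{defn}
For ${\bf a}$ as in \eqref{closure}, $q\ge1$ and $k\ge0$, we denote by
$\gamma^{\bf a}_{k,0,\ldots,0}(q)$ the constant term of the polynomial $P_k$ such that
$$
\sum_{\substack{N>n_1>\cdots>n_r>0\\ q\mid n_1,\ldots,\,q\mid n_r}}
\frac{\log^kn_1}{n_1^{a_1}\cdots n_r^{a_r}}=P_k(\log N)+o(1).
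$$
We call it {\rm the multiple Stieltjes constant of order $(k,0,\ldots,0)$ and modulus $q$ at ${\bf a}$}.
\end{defn}

For $q=1$ these are the constants defined by \eqref{trunc}, and for ${\bf a}=(1)$ they are the
numbers $\gamma_k(0,q)$. Let $F_q$ be the power series $X^mD(X)$ attached to the modulus $q$.
By Lemma \ref{lem-laurent}, we have $F_q(0)\ne0$ and
\begin{equation}\label{Fq}
F_q(X)=(\text{a polynomial of degree}<m)
+X^m\sum_{k\ge0}\frac{(-1)^k}{k!}\gamma^{\bf a}_{k,0,\ldots,0}(q)X^k .
\end{equation}
Since $F_q(X)=q^{-|{\bf a}|-X}F_1(X)$, we also have
\begin{equation}\label{dilation}
F_{q'}(X)=(q/q')^{|{\bf a}|}\,e^{X\log(q/q')}F_q(X).
\end{equation}

\section{An inequality for the coefficients of power series}\label{sec-ineq}

For $F=\sum_{j\ge0}f_jX^j\in\C[[X]]$, let $\delta_n(F)$ denote the rank of $f_0,\ldots,f_{n-1}$.

\begin{thm}\label{thm-series}
Let $F\in\C[[X]]$ have a non-zero constant term, and let $c\in\C$ be transcendental.
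Then, for every $n\ge1$,
$$
\delta_n(F)+\delta_n(e^{cX}F)\ge n+1.
$$
\end{thm}

No assumption is made on how the coefficients of $F$ depend on $c$. The proof uses the
following form of P\'olya's theorem \cite{GP}, whose short proof we recall.

\begin{lem}\label{lem-polya}
Let $G\in\R[T]$ be non-zero of degree $g$, and write
$$
G=\sum_{l=0}^g\alpha_lT^l=\sum_{l=0}^g\beta_l(T+1)^l.
$$
Then at least $g+2$ of the $2g+2$ coefficients $\alpha_l,\beta_l$ are non-zero.
\end{lem}

\begin{proof}
For $0\le l\le g$, let $\nu_l$ be the number of distinct zeros of $G^{(l)}$ in $[-1,0]$,
and let $z_l$ be the number of its zeros in $\{-1,0\}$. Thus $z_l$ is the number of zeros among
$\alpha_l,\beta_l$. We have $\nu_0\ge z_0$. For $l\ge1$, Rolle's theorem gives at least
$\nu_{l-1}-1$ zeros of $G^{(l)}$ in the open interval, so $\nu_l\ge\nu_{l-1}-1+z_l$.
Adding these inequalities, we get $0=\nu_g\ge z_0+\cdots+z_g-g$.
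So at most $g$ of the coefficients vanish.
\end{proof}

For a vector space $U$ of polynomials, $U_n$ denotes the subspace of those of degree $<n$.

\begin{prop}\label{prop-direct}
Let $K$ be a subfield of $\C$, let $c\in\C$ be transcendental over $K$, and let
$L:\C[T]\to\C$ be a $\C$-linear form with $L(1)\ne0$. Let $U,V$ be $K$-subspaces of $K[T]$
such that
$$
L(P(T))=0\ \text{ for }P\in U,\qquad L(Q(T+c))=0\ \text{ for }Q\in V.
$$
Let $n\ge1$. As $P$ runs over a basis of $U_n$ and $Q$ over a basis of $V_n$, the
polynomials $P(T)$ and $Q(T+c)$ form a $\C$-linearly independent family. Consequently,
\begin{equation}\label{relations}
\dim_KU_n+\dim_KV_n\le n-1.
\end{equation}
\end{prop}

\begin{proof}
All these polynomials lie in the kernel of $L$ on $\C[T]_n$, which has dimension $n-1$.
So, for each $n$, the first assertion implies \eqref{relations}. We prove the first
assertion by induction on $n$. It does not depend on the choice of bases, and it holds
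for $n=1$, because $L(1)\ne0$ forces $U_1=V_1=0$.

Let $n\ge2$, and put $w_j=\dim_KU_j+\dim_KV_j$. By the induction hypothesis, $w_j\le j-1$
for $1\le j<n$. Since $w_n\le w_{n-1}+2$, we get
\begin{equation}\label{polya-cond}
w_j\le j\qquad\text{for }1\le j\le n.
\end{equation}
Choose bases $(P_d)_{d\in I}$ of $U_n$ and $(Q_e)_{e\in J}$ of $V_n$, where
$I,J\subset\{0,\ldots,n-1\}$ and $P_d$, $Q_e$ are monic of degrees $d$, $e$.
For $j\le n$, we then have $w_j=|I\cap[0,j)|+|J\cap[0,j)|$.

We claim that the polynomials
\begin{equation}\label{limit}
T^d\quad(d\in I),\qquad (T+1)^e\quad(e\in J)
\end{equation}
are linearly independent. If not, since their coefficients are rational, there is a
non-zero polynomial
$$
G=\sum_{d\in I}\alpha_dT^d=\sum_{e\in J}\beta_e(T+1)^e
$$
with rational $\alpha_d,\beta_e$. Let $g<n$ be its degree. Only indices $d,e\le g$ can occur
with non-zero coefficients. By \eqref{polya-cond}, there are at most $w_{g+1}\le g+1$
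such coefficients. This contradicts Lemma \ref{lem-polya} and proves the claim.

Let $y$ be an indeterminate, and consider the polynomials in $T$
$$
y^dP_d\Big(\frac Ty\Big)\quad(d\in I),\qquad y^eQ_e\Big(\frac{T+1}y\Big)\quad(e\in J).
$$
Their coefficients form a matrix $M(y)$, with $w_n$ rows and $n$ columns, whose entries lie
in $K[y]$. At $y=0$ these polynomials become \eqref{limit}. Hence some minor of order $w_n$
of $M(y)$ is a non-zero element of $K[y]$. As $c$ is transcendental over $K$, this minor
does not vanish at $y=1/c$. So the polynomials $P_d(cT)$ and $Q_e(cT+c)$ are linearly
independent over $\C$. Replacing $T$ by $T/c$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-series}]
Define $L:\C[T]\to\C$ by $L(T^j)=j!\,f_j$. Then $L(1)\ne0$. For any $t\in\C$, the number
$$
\frac{L((T+t)^j)}{j!}=\sum_{i=0}^j\frac{t^{j-i}}{(j-i)!}f_i
$$
is the coefficient of $X^j$ in $e^{tX}F$. Put
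$$
W(t)=\{Q\in\Qb[T]:L(Q(T+t))=0\}.
$$
The space $W(t)_n$ is thus the space of $\Qb$-linear relations among the first $n$
coefficients of $e^{tX}F$, and
\begin{equation}\label{corank}
\dim_{\Qb}W(t)_n=n-\delta_n(e^{tX}F).
\end{equation}
The theorem follows from \eqref{relations}, with $K=\Qb$, $U=W(0)$ and $V=W(c)$.
\end{proof}

\begin{rmk}\label{rmk-sharp}\rm
Every splitting of $n+1$ into two positive ranks occurs. For $1\le d\le n$, the Pad\'e approximants of the
exponential give $P,Q\in\Q[Y]$ with $\deg Q\le d-1$, $\deg P\le n-d$, $Q(0)\ne0$ and
$e^YQ\equiv P\bmod Y^n$. For $F(X)=Q(cX)$, we get $\delta_n(F)\le d$ and
$\delta_n(e^{cX}F)\le n+1-d$, so both are equalities.
\end{rmk}

\section{The case of two moduli}\label{sec-two}

\subsection{Depth one}

\begin{thm}\label{thm-two}
Let $q\ne q'$ be positive integers. For every $n\ge0$, we have
$$
d_n(q)+d_n(q')\ge n+2.
$$
\end{thm}

\begin{exm}\rm
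For $q=1$, $q'=2$ and $n=2$, the theorem shows that at least two of the four numbers
$$
\gamma_0,\qquad\gamma_1,\qquad\gamma_0-\log2,\qquad\gamma_1+\gamma_0\log2-\tfrac12\log^22
$$
are transcendental. The last two are $2\gamma_0(0,2)$ and $2\gamma_1(0,2)$.
\end{exm}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Take ${\bf a}=(1)$ in Section \ref{sec-msc}. Then $m=1$ and
\begin{equation}\label{Fq-one}
F_q(X)=Xq^{-1-X}\z(1+X)=\frac1q+\sum_{k\ge0}\frac{(-1)^k\gamma_k(0,q)}{k!}X^{k+1}.
\end{equation}
Hence $d_n(q)=\delta_{n+1}(F_q)$. By the Hermite--Lindemann theorem, $\log(q/q')$ is
transcendental. In view of \eqref{dilation}, it remains to apply Theorem \ref{thm-series}
with $n+1$ in place of $n$.
\end{proof}

\begin{cor}\label{cor-two}
Let $n\ge1$.\\
a) For $q\ge2$, at least $n$ of the $2n$ numbers $\gamma_k$, $\gamma_k(0,q)$ with $0\le k<n$
are transcendental.\\
b) For $q\ge2$, at least $n/2$ of the numbers $\gamma_k(a,q)$, with $0\le k<n$ and $0\le a<q$,
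are linearly independent over $\Qb$ together with $1$.\\
c) The same holds for the numbers $\gamma_k(a/q)$ with $0\le k<n$ and $1\le a\le q$.\\
d) For every $q\ge1$, with at most one exception, $\limsup_{j\to\infty}d_j(q)/j\ge1/2$.
\end{cor}

\begin{proof}
At least $d_n(q)-1$ of the numbers $\gamma_k(0,q)$ with $k<n$ are transcendental, which gives a).
Since $\gamma_k=\sum_{a=0}^{q-1}\gamma_k(a,q)$, the family in b), together with $1$,
has rank at least $\max(d_n(1),d_n(q))\ge n/2+1$.

For c), we use $X\z(1+X,1)=F_1(X)$ and the distribution relation
$$
\sum_{a=1}^qX\z(1+X,a/q)=q\,e^{X\log q}F_1(X).
$$
They show that the span of $1$ and the given numbers contains the first $n+1$ coefficients
of both $F_1$ and $e^{X\log q}F_1$. By Theorem \ref{thm-series}, its dimension is at least $n/2+1$.
Finally, two exceptions to d) would contradict Theorem \ref{thm-two} for large $j$.
\end{proof}

\subsection{Arbitrary depth}

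\begin{thm}\label{thm-multiple}
Let $r\ge1$ and let ${\bf a}\in\Z^r$ satisfy \eqref{closure}. Let $d^{\bf a}_n(q)$ be the rank of the
$n$ multiple Stieltjes constants $\gamma^{\bf a}_{k,0,\ldots,0}(q)$, $0\le k<n$.
Then, for positive integers $q\ne q'$ and $n\ge1$,
$$
d^{\bf a}_n(q)+d^{\bf a}_n(q')\ge n+1-r.
$$
\end{thm}

\begin{proof}
By \eqref{Fq}, we have $\delta_{n+m}(F_q)\le m+d^{\bf a}_n(q)$, and similarly for $q'$.
By \eqref{dilation} and Theorem \ref{thm-series},
$$
2m+d^{\bf a}_n(q)+d^{\bf a}_n(q')\ge\delta_{n+m}(F_q)+\delta_{n+m}(F_{q'})\ge n+m+1.
$$
Since $m\le r$, the result follows.
\end{proof}

\section{The case of modulus one}\label{sec-fe}

Without a congruence condition, the identity \eqref{dilation} is not available.
The functional equation of $\z$ takes its place, and links the points $1$ and $0$.
Recall from \cite[\S8]{BS} that $\gamma^{(0)}_k=(-1)^k\z^{(k)}(0)$ for $k\ge1$.

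\begin{thm}\label{thm-fe}
Let $n\ge1$.\\
a) Let $d$ be the rank of $1,\gamma_0,\ldots,\gamma_{2n-1}$, and let $d'$ be the rank of
$1,\gamma^{(0)}_1,\ldots,\gamma^{(0)}_{2n}$. Then
$$
d(d+1)+d'(d'+1)\ge2n+4.
$$
In particular, infinitely many of the numbers $\gamma_k$, $\z^{(k)}(0)$ are transcendental.\\
b) The family consisting of $1$ and the constants
$$
\gamma_k,\ \gamma_k^{(0)}\quad(k\le2n),\qquad
\gamma^{(1,1)}_{k,l},\ \gamma^{(0,0)}_{k,l}\quad(k+l\le2n)
$$
has rank at least $(n+1)/2$.
\end{thm}

\begin{proof}
Consider the even power series
\begin{align*}
A(X)&=-X^2\z(1+X)\z(1-X)=\sum_{j\ge0}A_jX^{2j},\\
B(X)&=4\z(X)\z(-X)=\sum_{j\ge0}B_jX^{2j},
\end{align*}
for which $A_0=B_0=1$. We multiply together the two instances $s=X$ and $s=-X$ of
$$
\z(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)\z(s).
$$
Since $\Gamma(X)\Gamma(-X)=-\pi/(X\sin\pi X)$, this gives
$$
A(X)=\frac{\pi X}2\cot\Big(\frac{\pi X}2\Big)B(X)
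=\frac{i\pi X}2\cdot\frac{e^{i\pi X}+1}{e^{i\pi X}-1}\,B(X).
$$
Equivalently, the series $F(X)=A(X)-\frac{i\pi X}2B(X)$ satisfies
$$
e^{i\pi X}F(X)=F(-X).
$$
The coefficients of $F(X)$ and $F(-X)$ agree up to sign, and $i\pi$ is transcendental.
Theorem \ref{thm-series} therefore gives $2\delta_{2n+2}(F)\ge2n+3$, that is,
$\delta_{2n+2}(F)\ge n+2$. The first $2n+2$ coefficients of $F$ are the numbers $A_j$ and
$-i\pi B_j/2$ with $0\le j\le n$. So, if $\rho$ is the rank of $A_0,\ldots,A_n$ and $\rho'$ is
the rank of $B_0,\ldots,B_n$, then
\begin{equation}\label{rho}
\rho+\rho'\ge n+2.
\end{equation}

Each $A_j$ with $j\le n$ is a quadratic form, with rational coefficients, in
$1,\gamma_0,\ldots,\gamma_{2n-1}$. Hence $\rho\le d(d+1)/2$. In the same way, as
$\z(0)=-1/2$, we have $\rho'\le d'(d'+1)/2$. This proves the inequality in a). The last assertion
of a) follows, since otherwise $d$ and $d'$ would be bounded.

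For b), let $S$ be the $\Qb$-span of the given family. We use the regularised functions of
\cite{BS}, which are given near ${\bf a}$ by
$$
\z^\reg_{\bf a}(s_1,\ldots,s_r)=\sum_{k_1,\ldots,k_r\ge0}
\gamma^{\bf a}_{k_1,\ldots,k_r}\prod_{j=1}^r\frac{(a_j-s_j)^{k_j}}{k_j!}.
$$
We have $X\z(1+X)=1+X\z^\reg_{(1)}(1+X)$, and the stuffle formula \cite[Theorem 7]{BS} gives
\begin{align*}
\z^\reg_{(1)}(1+X)\,\z^\reg_{(1)}(1-X)={}&\z^\reg_{(1,1)}(1+X,1-X)\\
&+\z^\reg_{(1,1)}(1-X,1+X)+\z(2).
\end{align*}
Hence $A_0,\ldots,A_n$ lie in $S+\Qb\,\z(2)$. Near $(0,0)$, we have by \cite[Example 9]{BS}
$$
\z(s_1,s_2)=\z^\reg_{(0,0)}(s_1,s_2)+\frac12\z^\reg_{(0)}(s_2)
-\frac1{12}\Big(\frac{s_2}{s_1+s_2}+\frac{s_1+s_2-1}{s_2-1}\Big).
$$
We insert this in $\z(s_1)\z(s_2)=\z(s_1,s_2)+\z(s_2,s_1)+\z(s_1+s_2)$. The poles along
$s_1+s_2=0$ cancel, and on this line we obtain
\begin{align*}
\frac{B(X)}4={}&\z^\reg_{(0,0)}(X,-X)+\z^\reg_{(0,0)}(-X,X)\\
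&+\frac{\z^\reg_{(0)}(X)+\z^\reg_{(0)}(-X)}2-\frac7{12}-\frac1{6(1-X^2)}.
\end{align*}
Hence $B_0,\ldots,B_n$ lie in $S$. Now \eqref{rho} yields $2\dim S+1\ge n+2$, which is b).
\end{proof}

\section{The case of several moduli}\label{sec-many}

Theorem \ref{thm-two} says that two moduli together admit at most $n$ independent linear
relations involving the orders below $n$. The same bound holds for any number of moduli,
provided that their logarithms are independent.

\begin{thm}\label{thm-many}
Let $q_0,\ldots,q_h$ be positive integers such that the numbers $\log(q_0/q_i)$, $1\le i\le h$,
are algebraically independent. Then, for every $n\ge0$,
$$
\sum_{i=0}^h\big(n+1-d_n(q_i)\big)\le n.
$$
\end{thm}

\begin{proof}
Put $c_i=\log(q_0/q_i)$ and $K_i=\Qb(c_1,\ldots,c_i)$, so that $c_0=0$ and $K_0=\Qb$.
Let $L$ and $W(t)$ be attached to the series $F_{q_0}$ of \eqref{Fq-one}, as in the proof of
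Theorem \ref{thm-series}. By \eqref{dilation} and \eqref{corank},
$$
\dim_{\Qb}W(c_i)_{n+1}=n+1-d_n(q_i).
$$
Let $U^{(i)}=\{P\in K_i[T]:L(P)=0\}$ and $u_i=\dim_{K_i}U^{(i)}_{n+1}$. Then $U^{(0)}=W(c_0)$.
Also $u_h\le n$, because $L(1)\ne0$.

For $1\le i\le h$, the number $c_i$ is transcendental over $K_{i-1}$. We apply
Proposition \ref{prop-direct} with $K=K_{i-1}$, $c=c_i$, $U=U^{(i-1)}$ and $V$ the
$K_{i-1}$-span of $W(c_i)$. It provides at least $u_{i-1}+\dim_{\Qb}W(c_i)_{n+1}$ linearly
independent polynomials of degree $\le n$. They have coefficients in $K_i$ and are
annihilated by $L$. Hence
$$
u_i\ge u_{i-1}+\big(n+1-d_n(q_i)\big).
$$
Summing over $i$ completes the proof.
\end{proof}

The algebraic independence of the logarithms of primes is among the consequences drawn in
\cite{JAI} from a recently announced period theorem. We keep it as an explicit hypothesis.

\begin{cor}\label{cor-many}
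Assume that the logarithms of the prime numbers are algebraically independent, and let
$\mathcal P$ be the set consisting of $1$ and the primes. Then, for every $n\ge1$,
$$
\sum_{q\in\mathcal P}\big(n+1-d_n(q)\big)\le n.
$$
In particular, among the infinitely many numbers $\gamma_k(0,q)$ with $0\le k<n$ and
$q\in\mathcal P$, at most $n$ are algebraic. Moreover, for $\epsilon>0$, the inequality
$d_n(q)>(1-\epsilon)n$ fails for fewer than $1/\epsilon$ elements $q$ of $\mathcal P$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-many} with $q_0=1$ and any distinct primes $q_1,\ldots,q_h$.
The term of index $q$ is at least the number of $k<n$ such that $\gamma_k(0,q)$ is algebraic,
and it exceeds $\epsilon n$ if $d_n(q)\le(1-\epsilon)n$.
\end{proof}

For $n=1$, the bound on algebraic values is a statement of the type proved in \cite{MS}. Corollary \ref{cor-many}
extends it to all orders.

\begin{rmk}\rm
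The proof of Theorem \ref{thm-many} applies to any power series with non-zero constant term.
In that generality, it is not enough that the differences $c_i-c_j$ be transcendental. For
$F(X)=cX/\sinh(cX)$, we have $e^{\pm cX}F(X)=cX\coth(cX)\pm cX$. In each of these three
series, all the coefficients of odd index $\ge3$ vanish. Their first $n$ coefficients therefore satisfy
about $3n/2$ relations in total.
\end{rmk}

\end{document}
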